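\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\setlist[enumerate,1]{label=(\arabic*)}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\OPT}{\mathrm{OPT}}

\title{Two Finalists: Tight Welfare Guarantees\\ for Auctions with Interdependent Values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study single-item auctions in which values are submodular, or merely subadditive, functions of all bidders' signals. No truthful auction guarantees more than half of the optimal welfare. One half is known to be attainable with two bidders or with binary signals, but the case of three bidders was open, and lotteries over deterministic truthful auctions obtain only one third there. We settle this case: an auction that is truthful in expectation guarantees one half for arbitrary finite signal spaces. The result extends to any number of bidders if the graph of informational dependencies is three-colorable. We also attain one half when dependencies are acyclic and when they are dominated by a common index. For unrestricted submodular dependencies we obtain $5/12$ with four bidders and $2/5$ with five or six. Whether one half is always attainable remains open.
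\end{abstract}

\section{Introduction}
A bidder often knows something that matters more to her rivals than to herself. A firm's seismic survey may reveal a deposit that only a competitor can reach, and a dealer may recognize a painting that a collector would prize. Such a bidder can lose an efficient auction by reporting good news. A seller who wants honest reports must therefore give up some welfare. The question is how much.

\citet{EFFGK} posed this question for valuations that are \emph{submodular over signals} (SOS). They showed that the best approximation factor lies between $2$ and $4$. The factor is exactly $2$ with two bidders, and also when every signal is binary \citep{AT}. Recently, \citet{F} proved that it is exactly $3$, for every $n\ge3$ bidders, if the auction must be a lottery over deterministic truthful auctions. Risk-neutral bidders need only the weaker property of \emph{truthfulness in expectation}. For such auctions the known bounds were $2$ and $3$ even with three bidders, where the upper bound is achieved by giving the item away at random.

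Our main result, Theorem \ref{t:blocs}, closes this gap. The optimal factor for three bidders is $2$. More generally, it is $2$ whenever the bidders whose signals matter to others can be divided into three \emph{blocs} with no influence inside a bloc. The blocs may have any size, there may be any number of other bidders, and subadditivity can replace SOS.

The auction picks two finalists and flips a coin. One finalist comes from a bloc drawn in proportion to the value that its information creates for \emph{other} blocs. The second is chosen by a duel between the remaining two blocs. The duel sometimes eliminates the best bidder, but only when her opponent's information accounts for the gap between their values. That same information makes the opponent likely to be drawn, and the resulting gain pays for the loss. Proposition \ref{p:pairs} shows that the draw is essential: no deterministic choice of two finalists attains the factor $2$.

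We then consider dependencies that require many blocs. The factor is still $2$ if information flows in one direction (Theorem \ref{t:acyclic}) or is dominated by a common index (Theorem \ref{t:index}). For arbitrary SOS valuations, Theorem \ref{t:colors} gives a factor below $3$ that depends only on the chromatic number of the dependency graph. This factor tends to $3$ as the chromatic number grows, so we do not resolve the unrestricted problem.

Section 2 sets up the model. Section 3 presents the three-bloc auction, and Section 4 treats denser dependencies. Section 5 gives applications and Section 6 discusses what is left open. All proofs are in Appendix A.

\subsection{Related Literature}

\paragraph{Approximation with Interdependent Values.}
The model goes back to \citet{MW}. Efficient auctions generally require a single-crossing condition \citep{DM}, and \citet{EFFG} began the study of approximation without it. Under SOS, \citet{LSZ} improved the factor $4$ of \citet{EFFGK} to about $3.315$, and \citet{F} improved it to $3$. \citet{LMX} study the computation of optimal mechanisms, and record two bidders and binary signals as the cases in which the SOS factor is known. \citet{F} also shows that, when each value depends on at most one rival's signal, the optimal universally truthful factor is the fractional chromatic number of the dependency graph. For subadditive valuations, we show that truthfulness in expectation removes this dependence on the graph.

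\paragraph{Techniques.}
Several ingredients are borrowed. Giving two bidders probability $1/2$ each, with values that together cover the optimum, is the approach of \citet{AT}. Comparing a bidder with rivals evaluated at her lowest signal appears in \citet{EGZ} and \citet{EFGMM}. Choosing a group's representative from outside information underlies the partition mechanism of \citet{AFPT} and the sampling auction of \citet{EFFGK}. Our bloc weights are a group version of the source scores of \citet{F}. She uses these scores to rank bidders, whereas we use them as lottery weights. The monotonicity arguments for Theorems \ref{t:acyclic} and \ref{t:index} parallel those for her Theorems 3.1 and 4.1. The main new ingredient is the combination of a weighted draw with a duel, together with the inequality that balances the two.

\section{Model}
A seller has one item and faces bidders $N=\{1,\dots,n\}$, with $n\ge2$. Bidder $i$ privately observes a signal $s_i$ from a finite totally ordered set whose least element is denoted $0$. Her value $v_i(s)\ge0$ is a publicly known function of the profile $s$, nondecreasing in every coordinate. Let $\OPT(s)=\max_i v_i(s)$.

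For $A\subseteq N$, the profile $s^A$ keeps the signals in $A$ and sets the others to $0$. We write $s^{-A}=s^{N\setminus A}$ and $s^{-i}=s^{-\{i\}}$.

\begin{definition}
A nonnegative, nondecreasing function $f$ of the signals is \emph{SOS} if, for all $i$, $s_i\le s_i'$ and $s_{-i}\le s_{-i}'$,
\[
f(s_i',s_{-i})-f(s_i,s_{-i})\ \ge\ f(s_i',s_{-i}')-f(s_i,s_{-i}').
\]
It is \emph{subadditive} if $f(s)\le f(s^A)+f(s^{-A})$ for all $s$ and $A$.
\end{definition}

Every SOS function is subadditive: raising the signals in $A$ one at a time gives $f(s)-f(s^{-A})\le f(s^A)-f(0)$. A maximum of subadditive functions is subadditive. If $f$ is subadditive and $A,B$ are disjoint, then $s^{-B}\ge s^A$, which yields the \emph{covering inequality}
\begin{equation}\label{e:cover}
f(s^{-A})+f(s^{-B})\ \ge\ f(s).
\end{equation}

An auction specifies winning probabilities $x_i(s)\ge0$, with $\sum_i x_i(s)\le1$, and expected payments. Utilities are quasilinear. The auction is \emph{truthful} if, at every profile and given honest reports by the others, an honest report maximizes each bidder's expected utility and makes it nonnegative. The expectation is over the auction's own randomness only. The auction is \emph{universally truthful} if it is a report-independent lottery over deterministic truthful auctions. It has \emph{factor} $\alpha$ if
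\[
\sum_i x_i(s)v_i(s)\ \ge\ \OPT(s)/\alpha\qquad\text{for every }s.
\]
Call $x$ \emph{monotone} if each $x_i$ is nondecreasing in $s_i$. The following lemma is standard \citep{RT}.

\begin{lemma}\label{l:mono}
Every monotone allocation rule is the allocation rule of a truthful auction. Conversely, in a truthful auction, an increase in $s_i$ that strictly raises $v_i$ cannot lower $x_i$.
\end{lemma}

\begin{definition}
Bidder $j$ \emph{influences} bidder $i\ne j$ if changing $s_j$ changes $v_i$ at some profile. A bidder is \emph{informed} if she influences someone. The \emph{dependency graph} has the informed bidders as vertices, and joins two of them if either influences the other.
\end{definition}

An uninformed bidder may still have private information about her own value, and that value may depend on every informed bidder's signal.

Our benchmark is the lower bound of \citet{EFFGK}. We state it for an example that belongs to every class considered below. Bidders with value zero can be added to it freely.

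\begin{lemma}\label{l:lower}
Let $s_1\in\{0,1\}$, $v_1=1+s_1$ and $v_2=Hs_1$, where $H\ge2$. Every truthful auction has factor at least $2H/(H+2)$, which tends to $2$ as $H\to\infty$.
\end{lemma}

\section{Three Blocs}
\subsection{The Auction}
Suppose the dependency graph is three-colorable. Let $B_1,B_2,B_3$ be its color classes and let $B_0$ contain the uninformed bidders. Any of these blocs may be empty. Define
\[
V_g(s)=\max_{i\in B_g}v_i(s),\qquad g\in\{0,1,2,3\},
\]
with $V_g=0$ for an empty bloc. The \emph{champion} of a bloc is its lowest-indexed member attaining this maximum.

\begin{definition}
The \emph{weight} of bloc $g\in\{1,2,3\}$ is
\[
m_g(s)=\max_{h\in\{1,2,3\}\setminus\{g\}}V_h(s^{B_g}).
\]
For distinct $g,h\in\{1,2,3\}$, bloc $g$ \emph{beats} bloc $h$ if $V_g(s^{-B_h})>V_h(s^{-B_g})$, or if these are equal and $g<h$.
\end{definition}

Thus a bloc's weight depends only on its own signals, and each side of a duel is evaluated without its opponent's signals.

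\begin{definition}
The \emph{three-bloc auction} issues two tickets as follows.
\begin{enumerate}
\item Draw a \emph{pivot} $g\in\{1,2,3\}$ with probability $p_g=m_g/(m_1+m_2+m_3)$, or uniformly if all weights are zero. The pivot receives one ticket.
\item Of the other two blocs in $\{1,2,3\}$, the one that beats the other receives the second ticket.
\item Each ticket holder $h$ keeps its ticket if $V_h(s)\ge V_0(s^{-B_h})$. Otherwise the ticket passes to $B_0$.
\item A fair coin selects one ticket. The item goes to the champion of the bloc holding it, and is withheld if that bloc is empty.
\end{enumerate}
Payments are those constructed in the proof of Lemma \ref{l:mono}.
\end{definition}

\begin{theorem}[Three Blocs]\label{t:blocs}
Suppose valuations are subadditive and the dependency graph is three-colorable. Then the three-bloc auction is truthful and has factor $2$. No smaller factor is possible on this class, even for SOS valuations.
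\end{theorem}

Truthfulness holds because a higher report helps a bidder at every step. It raises her bloc's weight, strengthens her bloc in both duels, and preserves her status as champion.

For welfare, the interesting case is that the best informed bloc $k$ loses to a bloc $\ell$ and beats the remaining bloc $j$. When $j$ is the pivot, $k$ gets no ticket and the holders' total value can fall short of $V_k$. Since $\ell$ won the duel, the shortfall is at most $m_\ell$. When $\ell$ is the pivot, both $k$ and $\ell$ get tickets, and the total exceeds $V_k$ by $V_\ell\ge m_j$. The two events have probabilities proportional to $m_j$ and $m_\ell$, so the expected excess covers the expected shortfall.

For example, take three bidders with positive signals and $v_i=s_{i-1}$, where indices are modulo three. The tickets go to $\{i,i+1\}$ with probability proportional to $s_i$. Twice the expected welfare is
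\[
\frac{s_1^2+s_2^2+s_3^2+s_1s_2+s_2s_3+s_3s_1}{s_1+s_2+s_3}\ \ge\ \max_i s_i .
\]

\subsection{The Role of Randomization}
Every graph on three vertices is three-colorable. Moreover, Theorem 3.1 of \citet{F} states that the optimal universally truthful factor under SOS is $\min\{n,3\}$. The three-bidder problem is therefore solved under both notions of truthfulness.

\begin{corollary}
With three bidders, SOS valuations and arbitrary finite signal spaces, the optimal factor is exactly $2$ for truthful auctions, against $3$ for universally truthful auctions.
\end{corollary}

With binary signals, \citet{AT} attain the factor $2$ using only the probabilities $0$ and $1/2$. A single additional signal level makes this impossible.

\begin{proposition}\label{p:pairs}
There are three bidders with additively separable valuations, two with binary signals and one with three signal levels, for whom no truthful auction with all $x_i(s)\in\{0,1/2\}$ has factor $2$.
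\end{proposition}

\section{Beyond Three Blocs}
The next two results allow the dependency graph to be complete. They restrict the direction or the strength of influence instead.

\subsection{Hierarchies}
\begin{definition}
Valuations are \emph{hierarchical} if the bidders can be numbered so that each $v_i$ depends only on $s_1,\dots,s_i$. Bidder $i$ is a \emph{contender} at $s$ if $v_i(s)\ge\OPT(s^{-i})$.
\end{definition}

\begin{theorem}[Hierarchies]\label{t:acyclic}
Suppose valuations are subadditive and hierarchical. Give probability $1/2$ to each of the first two contenders, or to the only contender if there is just one. This rule is monotone and has factor $2$, which is optimal on this class.
\end{theorem}

Any two contenders cover the optimum, so the only issue is which two to choose. In a hierarchy a bidder's report cannot turn an earlier bidder into a contender. She therefore never loses her place by reporting more.

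\subsection{A Common Index}
\begin{definition}
An SOS function $\Psi$ is a \emph{dominating index} if $\Psi(s)\le\OPT(s)$ for all $s$, and if every increase in a single signal $s_i$ raises each $v_j$, $j\ne i$, by no more than it raises $\Psi$.
\end{definition}

\begin{theorem}[Common Index]\label{t:index}
Suppose there is a dominating index $\Psi$. Give probability $1/2$ to each of the two bidders with the highest scores $v_i(s)+\Psi(s)-\Psi(s^{-i})$, breaking ties by index. This rule is monotone and has factor $2$, which is optimal on this class.
\end{theorem}

The score credits a bidder with her contribution to the index. This credit protects her rank when she reports good news, and any two credits together are at most the optimal welfare.

\subsection{Arbitrary Dependencies}
For $r\ge3$, write $r=r_1+r_2+r_3$ with parts that differ by at most one, and set
\[
q_r=\frac{\binom{r_1}{2}+\binom{r_2}{2}+\binom{r_3}{2}}{\binom r2}.
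\]

\begin{theorem}[Many Blocs]\label{t:colors}
Suppose valuations are SOS and the dependency graph is $r$-colorable, where $r\ge3$. Then there is a truthful auction with factor $2/(1-q_r)<3$. This factor is $12/5$ for $r=4$ and $5/2$ for $r\in\{5,6\}$.
\end{theorem}

The auction merges the color classes at random into three blocs and ignores influence within a bloc. Each signal relevant to the best bidder is then ignored with probability at most $q_r$. For $n\ge3$ one may always take $r=n$.

\section{Applications}
\paragraph{A Few Experts.}
Suppose at most three firms have surveyed a tract, while any number of other firms know only their own costs. Every value may depend on all the surveys. If valuations are subadditive, Theorem \ref{t:blocs} secures half of the optimal welfare. The winning probabilities at a profile require only $O(n)$ value queries.

\paragraph{Networks of Rivals.}
Suppose each value depends on the bidder's own signal and on at most one other. Every subgraph of the dependency graph then has at most as many edges as vertices. It therefore has a vertex of degree at most two, and three colors suffice by induction. Theorem \ref{t:blocs} gives factor $2$ for subadditive valuations on every such network. By comparison, the optimal universally truthful factor is $(2t+1)/t$ when the shortest odd cycle has length $2t+1$, even for additive valuations \citep[Theorem 8.1]{F}.

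\paragraph{Unequal Exposure to a Common Value.}
Let $v_i(s)=w_i(s_i)+\beta_iC(s)$, where $C$ is SOS, $\beta_i\ge0$, and $w_i$ is nonnegative and nondecreasing. Here $C$ could be the size of a deposit and $\beta_i$ the margin that firm $i$ earns on it. Single crossing can fail badly when the margins differ. However, $\Psi=(\max_i\beta_i)\,C$ is a dominating index, so Theorem \ref{t:index} gives the optimal factor $2$ for any number of firms.

\section{Discussion}
We have determined the optimal welfare guarantee for three bidders and for three classes of environments with arbitrarily many bidders. In each case the loss is no greater than the one already forced by two bidders and a single binary signal. In particular, the factor $3$ on a three-bidder cycle is a cost of universal truthfulness, and it disappears when bidders evaluate lotteries by their expected payoff.

We have not determined the optimal factor for unrestricted SOS valuations. The first open case is four bidders, where it lies between $2$ and $12/5$. Our argument uses the fact that, once the pivot is drawn, a single duel decides the second ticket. With four blocs, one bloc's signal can decide which opponent it later faces, and this can destroy monotonicity. Any SOS instance that forces a factor above $2$ must have a dependency graph that is not three-colorable, a directed cycle of influence, no dominating index, and a nonbinary signal.

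\appendix
\section*{Appendix A: Omitted Proofs}
\subsection*{A.I: Proofs for Section 2}

\subsubsection*{PROOF OF LEMMA \ref{l:mono}}
\begin{proof}
Fix $i$ and $s_{-i}$, and suppress both. Let $\Delta(0)=x(0)$. For $t>0$, let $\Delta(t)\ge0$ be the increase in $x$ from the preceding signal to $t$. Charge $\sum_{t\le b}\Delta(t)v(t)$ in expectation for the report $b$. A bidder with true signal $a$ then has utility
\[
\sum_{t\le b}\Delta(t)\,\bigl(v(a)-v(t)\bigr).
\]
Terms with $t\le a$ are nonnegative and terms with $t>a$ are nonpositive. Hence $b=a$ is optimal and gives nonnegative utility.

For the converse, adding the incentive constraints between two signals $a$ and $b$ gives $(x(b)-x(a))(v(b)-v(a))\ge0$.
\end{proof}

\subsubsection*{PROOF OF LEMMA \ref{l:lower}}
\begin{proof}
At $s_1=0$ only bidder $1$ has positive value, so factor $\alpha$ requires $x_1\ge1/\alpha$. By Lemma \ref{l:mono} the same bound holds at $s_1=1$. Welfare there is at most $2+(1-1/\alpha)H$ and must be at least $H/\alpha$. Rearranging gives the claim.
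\end{proof}

\subsection*{A.II: Proofs for Section 3}

\subsubsection*{PROOF OF THEOREM \ref{t:blocs}}
\begin{proof}
Optimality follows from Lemma \ref{l:lower}. The rest of the proof uses only two properties of the partition: no bidder influences a member of her own bloc, and members of $B_0$ influence nobody. Each $V_g$ is nondecreasing and subadditive.

\emph{Step 1: monotonicity.} Raise $s_i$, holding the other signals fixed. If $i$ was her bloc's champion she remains so, because her value does not fall and the other values in her bloc do not change. It thus suffices to show that the expected number of tickets her bloc holds after step (3) does not fall.

Suppose $i\in B_g$ with $g\ne0$, and let $h,h'$ be the other two informed blocs. The weights $m_h,m_{h'}$ are unchanged and $m_g$ does not fall. Hence $p_h$ and $p_{h'}$ do not rise. This includes the case in which all weights were zero, since $p_h$ and $p_{h'}$ then stay at $1/3$ or drop to $0$.

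In the duel between $g$ and $h$, the quantity $V_g(s^{-B_h})$ does not fall and $V_h(s^{-B_g})$ is unchanged. So if $g$ beat $h$, it still does, and likewise for $h'$. The probability that $g$ receives no ticket,
\[
p_h\,\mathbf 1\{h'\text{ beats }g\}+p_{h'}\,\mathbf 1\{h\text{ beats }g\},
\]
therefore does not rise. Finally, the condition $V_g(s)\ge V_0(s^{-B_g})$ for keeping a ticket is preserved, as its right side does not involve $s_i$.

Suppose instead that $i\in B_0$. The functions $V_1,V_2,V_3$ do not depend on $s_i$, so steps (1) and (2) are unaffected. Each $V_0(s^{-B_h})$ weakly rises, so every ticket that passed to $B_0$ still does. The allocation rule is monotone, and Lemma \ref{l:mono} gives truthfulness.

\emph{Step 2: welfare before tickets are passed.} Fix $s$ and write $V_g=V_g(s)$. Let $T$ be the random pair of blocs that receive tickets in steps (1) and (2), and let $W=\sum_{g\in T}V_g$. Choose $k\in\{1,2,3\}$ with the largest $V_k$. We show that $\mathbb E[W]\ge V_k$. Observe that
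\begin{equation}\label{e:beat}
h\text{ beats }k\quad\Longrightarrow\quad V_h\ \ge\ V_h(s^{-B_k})\ \ge\ V_k(s^{-B_h}).
\end{equation}
Let $j,\ell$ be the other two informed blocs. There are three cases.

If $k$ beats both, then $k\in T$ for every pivot, and $W\ge V_k$.

If both beat $k$, then either $k$ is the pivot or $T=\{j,\ell\}$. In the first event $W\ge V_k$. In the second, \eqref{e:beat} and \eqref{e:cover} give
\[
W=V_j+V_\ell\ \ge\ V_k(s^{-B_j})+V_k(s^{-B_\ell})\ \ge\ V_k .
\]

Otherwise, label the blocs so that $\ell$ beats $k$ and $k$ beats $j$. By subadditivity, \eqref{e:beat} and the definition of $m_\ell$,
\begin{equation}\label{e:loss}
V_k\ \le\ V_k(s^{-B_\ell})+V_k(s^{B_\ell})\ \le\ V_\ell+m_\ell .
\end{equation}
Since $s^{B_j}\le s^{-B_\ell}$, inequality \eqref{e:beat} also gives $V_k(s^{B_j})\le V_\ell$. Monotonicity gives $V_\ell(s^{B_j})\le V_\ell$. Hence
\begin{equation}\label{e:gain}
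m_j=\max\{V_k(s^{B_j}),V_\ell(s^{B_j})\}\ \le\ V_\ell .
\end{equation}
If the pivot is $k$, then $W\ge V_k$. If it is $j$, then $T=\{j,\ell\}$ and $W\ge V_k-m_\ell$ by \eqref{e:loss}. If it is $\ell$, then $T=\{\ell,k\}$ and $W\ge V_k+m_j$ by \eqref{e:gain}. Therefore
\[
\mathbb E[W]-V_k\ \ge\ p_\ell m_j-p_jm_\ell=0 .
\]
The last equality holds because $p$ is proportional to $m$, or because all weights vanish.

\emph{Step 3: welfare after tickets are passed.} Let $W'$ be the sum, over the two tickets, of the value of the bloc that finally holds the ticket. Expected welfare is $\mathbb E[W']/2$. A ticket passes from $h$ only if $V_h<V_0(s^{-B_h})\le V_0$. Thus $W'\ge W$, and Step 2 gives $\mathbb E[W']\ge\max\{V_1,V_2,V_3\}$.

If some ticket passes, then $W'\ge V_0$. If neither passes and $T=\{g,h\}$, then by \eqref{e:cover}
\[
W'=V_g+V_h\ \ge\ V_0(s^{-B_g})+V_0(s^{-B_h})\ \ge\ V_0 .
\]
We conclude that $\mathbb E[W']\ge\max\{V_0,V_1,V_2,V_3\}=\OPT(s)$.
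\end{proof}

\subsubsection*{PROOF OF PROPOSITION \ref{p:pairs}}
\begin{proof}
Let $s_1,s_3\in\{0,1\}$ and $s_2\in\{0,1,2\}$. Set $v_i=u_i+s_i/10$, where
\[
u_1=3\cdot\mathbf 1\{s_2=2\}+5s_3,\qquad u_2=3s_1+3s_3,\qquad u_3=4\cdot\mathbf 1\{s_2\ge1\}.
\]
Suppose such an auction exists, and let $F(s)=\{i:x_i(s)=1/2\}$, so that $|F(s)|\le2$. Each value is strictly increasing in the bidder's own signal, so $x$ is monotone by Lemma \ref{l:mono}. The $u_i$ are integers and the terms $s_i/10$ sum to less than one. Factor $2$ therefore implies $\sum_{i\in F(s)}u_i(s)\ge\max_iu_i(s)$.

At $(1,0,1)$ we have $u=(5,6,0)$, which forces $2\in F(1,0,1)$. At $(1,1,0)$ we have $u=(0,3,4)$, which forces $3\in F(1,1,0)$. Monotonicity gives $F(1,1,1)=\{2,3\}$, and hence $1\notin F(0,1,1)$.

At $(0,1,1)$ we have $u=(5,3,4)$. Bidder $1$ is unavailable, so $2\in F(0,1,1)$. At $(0,2,0)$ we have $u=(3,0,4)$, so $3\in F(0,2,0)$. Monotonicity now gives $F(0,2,1)=\{2,3\}$. But $u=(8,3,4)$ at that profile and $3+4<8$, a contradiction.
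\end{proof}

\subsection*{A.III: Proofs for Section 4}

\subsubsection*{PROOF OF THEOREM \ref{t:acyclic}}
\begin{proof}
Suppose $i$ is among the first two contenders, and raise $s_i$. She remains a contender, since $v_i$ does not fall and $\OPT(s^{-i})$ is unchanged. For $j<i$, the value $v_j$ is unchanged and $\OPT(s^{-j})$ does not fall. No earlier bidder becomes a contender, so $i$ remains among the first two. The rule is monotone.

A highest-value bidder is always a contender. If she is the only one, welfare is $\OPT(s)/2$. Otherwise let $i,j$ be the first two contenders. Since $\OPT$ is subadditive, \eqref{e:cover} gives
\[
v_i(s)+v_j(s)\ \ge\ \OPT(s^{-i})+\OPT(s^{-j})\ \ge\ \OPT(s).
\]
The example of Lemma \ref{l:lower} is hierarchical, which proves optimality.
\end{proof}

\subsubsection*{PROOF OF THEOREM \ref{t:index}}
\begin{proof}
Write $b_i(s)=\Psi(s)-\Psi(s^{-i})\ge0$. Suppose an increase in $s_i$ raises $\Psi$ by $\delta$. Then $b_i$ rises by $\delta$, so the score of $i$ rises by at least $\delta$. For $j\ne i$, the value $v_j$ rises by at most $\delta$, and $b_j$ does not rise because $\Psi$ is SOS. No rival overtakes $i$, so the rule is monotone.

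Let $i,j$ be the two selected bidders. If one of them has value $\OPT(s)$, welfare is at least $\OPT(s)/2$. Otherwise both rank above a highest-value bidder, so both scores are at least $\OPT(s)$. By \eqref{e:cover},
\[
b_i(s)+b_j(s)=2\Psi(s)-\Psi(s^{-i})-\Psi(s^{-j})\ \le\ \Psi(s)\ \le\ \OPT(s).
\]
Hence $v_i(s)+v_j(s)\ge\OPT(s)$. The example of Lemma \ref{l:lower} has the dominating index $\Psi=Hs_1$, which proves optimality.
\end{proof}

\subsubsection*{PROOF OF THEOREM \ref{t:colors}}
\begin{proof}
Fix a proper coloring with $r$ classes, some possibly empty. Independently of the reports, divide the classes uniformly at random into groups of $r_1,r_2,r_3$ classes. Let $B_1,B_2,B_3$ be the resulting sets of bidders, and let $B_0$ be the uninformed bidders. Two given classes fall in the same group with probability $q_r$.

For $i\in B_g$, define $u_i(s)=v_i(s^{-(B_g\setminus\{i\})})$. These functions are SOS and satisfy $u_i\le v_i$, with equality on $B_0$. Under $u$, no bidder influences a member of her own bloc and members of $B_0$ influence nobody. Apply the allocation rule of the three-bloc auction to $u$. By the proof of Theorem \ref{t:blocs}, it is monotone and its true welfare is at least $\max_iu_i(s)/2$. Its average over the random division is also monotone, so Lemma \ref{l:mono} supplies truthful payments for the valuations $v$.

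Fix $s$ and a bidder $k$ with $v_k(s)=\OPT(s)$. It remains to show that $\mathbb E[u_k(s)]\ge(1-q_r)v_k(s)$. This is immediate if $k\in B_0$. Otherwise, let $Z$ consist of the members of her bloc outside her color class. Her own color class does not influence her, so $u_k(s)=v_k(s^{-Z})$. Each bidder lies in $Z$ with probability at most $q_r$.

Put $d_j=v_k(s^{\{1,\dots,j\}})-v_k(s^{\{1,\dots,j-1\}})\ge0$, so that $v_k(s)=v_k(0)+\sum_jd_j$. Starting from the zero profile, restore the signals outside $Z$ in increasing order of index. By SOS, restoring $s_j$ adds at least $d_j$. Thus
\[
\mathbb E[v_k(s^{-Z})]\ \ge\ v_k(0)+\sum_j\Pr(j\notin Z)\,d_j\ \ge\ (1-q_r)\,v_k(s).
\]

Finally,
\[
\sum_g r_g(r_g-1)\ \le\ r\bigl(\lceil r/3\rceil-1\bigr)\ \le\ r(r-1)/3 .
\]
The first inequality is strict unless $3$ divides $r$, and the second is strict when it does. Hence $q_r<1/3$. Direct computation gives $q_4=1/6$ and $q_5=q_6=1/5$.
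\end{proof}

\end{document}
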